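# Strong approximation for stacky curves from weak approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen proved that a stacky curve of genus less than 1/2 over a number field satisfies strong approximation away from one place. We give a short proof directly from his definition of the adelic topology. It uses none of the general theory of that topology, and it does not use the classical strong approximation theorem. The approximation step consists of two applications of weak approximation. The same proof gives Santens's refinement that no place needs to be removed.

## 1. Introduction

**Theorem.** *Let $k$ be a number field, and let $\mathbf A$ be its adele ring with at most one place removed. If $\mathcal X$ is a stacky curve over $k$ of genus less than $1/2$, then $\mathcal X(k)\to\mathcal X(\mathbf A)$ has dense image.*

With one place removed, this is Christensen's main theorem [Chr, Theorems 1.0.1 and 13.0.6]. With no place removed, it is due to Santens [San, Theorem 1.2].

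### Earlier proofs

Bhargava and Poonen [BP] proved the local-global principle for integral points on these curves. They lift local points to smooth charts and apply strong approximation on an affine line inside $\mathcal X$.

Christensen extends this method to adelic points. He constructs cocycle spaces in order to lift points over infinite products of local rings to smooth charts. From this he deduces that $\mathcal X(\mathbf A)$ is a restricted product [Chr, Proposition 13.0.2]. He then moves local points off the stacky locus using the inverse function theorem, and applies strong approximation on $\mathbb A^1$. Over local fields, the topology had been studied earlier by Moret-Bailly [MB] and Česnavičius [Čes].

The most direct earlier proof I know is that of Santens [San, §3], who treats all geometrically simply connected tame stacky curves over global fields. He quotes the classification results of [BN, VZB] to reduce to weighted projective lines $\mathcal P(m,n)$, and he quotes Christensen's restricted product theorem. He then works on $\mathbb A^2\setminus\{0\}$, using two auxiliary places, three applications of strong approximation and one of weak approximation.

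Moerman [Moe] treats split toric root stacks, using a squarefree refinement of strong approximation.

### What is new

The statement is known. The contribution is a proof that dispenses with two main ingredients of the proofs of Christensen and Santens.

1. **Classical strong approximation is not used.** Like Santens, we work on $\mathbb A^2\setminus\{0\}$. Near a stacky point of order $n$, integrality allows poles whose order is divisible by $n$. Any element of $k$ can be given this property by multiplying it by a suitable $n$-th power, and weak approximation supplies that power (Lemma 3). There are no auxiliary places.

2. **The general lifting and restricted product theorems are not used.** One explicit chart contains all adelic points (Lemma 2). We need only the continuity of this chart, which holds by definition. We never compare $\mathcal X(\mathbf A)$ with $\prod_v\mathcal X(k_v)$, and we do not need smooth maps to be open on local points.

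The identification of $\mathcal X$ with $\mathcal P(1,n)$ is a known case of the classification. We prove it directly in Lemma 1, so no classification of stacky curves is assumed. Section 5 shows that a third application of weak approximation handles every $\mathcal P(m,n)$ over every global field.

Besides standard facts about algebraic stacks, we use two classical theorems.

**(WA) Weak approximation** [AW, Theorem 1]. Given finitely many distinct places $v$ of a global field $k$ and nonempty open sets $V_v\subset k_v$, some element of $k^\times$ lies in every $V_v$.

**(HM) Hasse–Minkowski with Hilbert reciprocity** [OM, 66:1 and 71:18]. A smooth conic over a number field that has local points at all places, with at most one exception, has a rational point.

We use (HM) only when $\mathcal X$ has no stacky point. It is itself a special case of the Theorem.

## 2. Definitions

For a stack $\mathcal Y$ and a ring $B$, we write $\mathcal Y(B)$ for the set of isomorphism classes of $B$-points.

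### Stacky curves

We follow the conventions of [BP, §3], on which Christensen's proof relies. A *stacky curve* over $k$ is a smooth, separated, geometrically irreducible, one-dimensional Deligne–Mumford stack of finite type that contains a dense open subscheme.

It has a coarse space $\pi:\mathcal X\to C$. Here $C$ is a smooth geometrically integral curve, and $\pi$ is a homeomorphism on underlying spaces. The map $\pi$ is an isomorphism except over finitely many points $P_1,\dots,P_r\in C(\bar k)$, where the stabilizers have orders $e_i\ge2$.

Suppose that $C_{\bar k}$ is a smooth projective curve of genus $\gamma$ with $p$ points removed. The *genus* $g$ of $\mathcal X$ is defined by

$$
2-2g=2-2\gamma-p-\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr). \tag{1}
$$

Writing "geometrically irreducible" in place of Christensen's "irreducible" loses nothing. A smooth irreducible stack that is not geometrically irreducible maps to $\operatorname{Spec}k'$ for some finite extension $k'\ne k$. By Chebotarev's theorem, infinitely many $k_v$ admit no $k$-embedding of $k'$, so the stack has no $\mathbf A$-point.

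### The adelic topology

From now on, "place" means a place occurring in $\mathbf A$. The letters $S$ and $T$ denote finite sets of places that contain the archimedean ones. We have $\mathbf A=\bigcup_S\mathbf A_S$, where

$$
\mathbf A_S=\prod_v B_v,\qquad B_v=k_v\ \ (v\in S),\qquad B_v=\mathcal O_v\ \ (v\notin S).
$$

Christensen's definition [Chr, §4 and Definitions 5.0.10 and 13.0.1] has three steps.

* For a scheme $Z$ of finite type over $\mathbf A_S$, give $Z(\mathbf A_S)$ the coarsest topology for which all the maps $Z(\mathbf A_S)\to Z(B_v)$ are continuous. Each $Z(B_v)$ has its usual $v$-adic topology.
* For a stack $\mathcal Y$ of finite presentation over $\mathbf A_S$, give $\mathcal Y(\mathbf A_S)$ the finest topology for which $Z(\mathbf A_S)\to\mathcal Y(\mathbf A_S)$ is continuous for every smooth cover $Z\to\mathcal Y$ by such a scheme.
* Choose a finitely presented model $\mathcal Y$ of $\mathcal X_{\mathbf A}$ over some $\mathbf A_{S_0}$. Give $\mathcal X(\mathbf A)=\varinjlim_{S\supset S_0}\mathcal Y(\mathbf A_S)$ the direct limit topology.

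The choice of model does not matter, since any two models become isomorphic after enlarging $S_0$.

### Weighted projective lines

Let $W=\mathbb A^2_{\mathbb Z}\setminus\{x=y=0\}$. Thus $W(B)$ is the set of pairs in $B^2$ that generate the unit ideal. For $m,n\ge1$, put

$$
\mathcal P(m,n)=[W/\mathbb G_m],\qquad \lambda\cdot(x,y)=(\lambda^m x,\lambda^n y).
$$

A morphism to $\mathcal P(m,n)$ is a line bundle $L$ together with sections of $L^{\otimes m}$ and $L^{\otimes n}$ that have no common zero.

Write $(x:y)$ for the image of $(x,y)$ under the smooth cover $W\to\mathcal P(m,n)$. For any ring $B$, any $(x,y)\in W(B)$ and any $\lambda\in B^\times$,

$$
(x:y)=(\lambda^m x:\lambda^n y)\quad\text{in }\mathcal P(m,n)(B). \tag{2}
$$

The diagonal of $\mathcal P(m,n)$ is affine, because $W$ is separated and $\mathbb G_m$ is affine.

Over a field of characteristic zero, $\mathcal P(1,n)$ is covered by two open substacks:

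* The dense open $\{x\ne0\}$ is $\mathbb A^1$, with coordinate $y/x^n$. Its complement is the single point $(0:1)$.
* The open $\{y\ne0\}$ is $[\mathbb A^1/\mu_n]$, with étale chart $x\mapsto(x:1)$.

## 3. Identifying the curve

**Lemma 1.** *If $\mathcal X$ has genus less than $1/2$ and $\mathcal X(\mathbf A)\neq\emptyset$, then $\mathcal X\cong\mathcal P(1,n)_k$ for some $n\ge1$.*

Step 1 below is the argument of [BP]. The map in Step 2 is the usual map to a root stack [Cad].

*Proof.* **Step 1: the coarse space.** The right side of (1) exceeds $1$, and each term $1-1/e_i$ is at least $1/2$. Hence $\gamma=p=0$ and $r\le1$. In particular, $C$ is a conic.

If $r=1$, then $P_1$ is Galois invariant and hence rational. If $r=0$, then $C$ has a rational point by (HM). In either case we may identify $C$ with $\mathbb P^1_k$ so that $\pi$ is an isomorphism away from $\infty$. Choose homogeneous coordinates $x_0,x_1$ with $\infty=\{x_0=0\}$.

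**Step 2: the map.** Let $D$ be the unique point of $\mathcal X$ over $\infty$, with its reduced structure. Since $\mathcal X$ is smooth of dimension one, $D$ is a Cartier divisor and $\pi^*\infty=nD$ for some $n\ge1$.

Let $L=\mathcal O(D)$, with canonical section $\sigma$. Identify $L^{\otimes n}$ with $\pi^*\mathcal O(1)$ so that $\sigma^n=\pi^*x_0$, and put $\tau=\pi^*x_1$. The triple $(L,\sigma,\tau)$ defines a morphism

$$
f:\mathcal X\longrightarrow\mathcal P:=\mathcal P(1,n)_k .
$$

Over $\{x\ne0\}=\mathbb A^1$, this morphism is the function $\tau/\sigma^n=\pi^*(x_1/x_0)$, so it is an isomorphism there. It sends $D$ to the remaining point of $\mathcal P$, so it is surjective.

**Step 3: $f$ is étale.** We need only check this along $D$, where $\tau$ does not vanish. Extracting an $n$-th root of a unit is étale in characteristic zero. So, étale locally near $D$, the bundle $L$ has a generator $\ell$ with $\ell^n=\tau$.

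On such an étale neighbourhood, $f$ is the function $\sigma/\ell$ followed by the étale chart $x\mapsto(x:1)$. The function $\sigma/\ell$ has a simple zero at each point over $D$, so it is étale at those points.

**Step 4: $f$ is an isomorphism.** Consider the diagonal

$$
\delta:\mathcal X\to\mathcal X\times_{\mathcal P}\mathcal X .
$$

It is étale because $f$ is étale. Its composite with the affine morphism $\mathcal X\times_{\mathcal P}\mathcal X\to\mathcal X\times_k\mathcal X$ is the diagonal of a separated Deligne–Mumford stack, which is finite. Thus $\delta$ is finite étale, and its degree is locally constant.

By Step 2, the degree is $1$ over the preimage of $\{x\ne0\}$. That preimage is dense, because $\mathcal X\times_{\mathcal P}\mathcal X$ is étale over $\mathcal P$. So $\delta$ is an isomorphism, which means that $f$ is a monomorphism. A surjective étale monomorphism is an isomorphism. ∎

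## 4. Approximation

A *box* is a subset of $W(\mathbf A)$ of the form

$$
\prod_{v\in T}N_v\times\prod_{v\notin T}W(\mathcal O_v), \tag{3}
$$

where each $N_v$ is a nonempty open subset of $k_v^2\setminus\{0\}$.

**Lemma 2.** *Every nonempty open set $\Omega\subset\mathcal P(m,n)(\mathbf A)$ contains the image of a box.*

*Proof.* Choose a point of $\Omega$. It comes from a point over some $\mathbf A_S=\prod_vB_v$, given by an invertible module $L$ and two sections. The natural map

$$
L\longrightarrow\prod_v\,(L\otimes_{\mathbf A_S}B_v)
$$

is an isomorphism, since this holds for finite free modules and passes to direct summands. Each $B_v$ is local, so each factor is free of rank one. Hence $L\cong\mathbf A_S$, and our point lifts to $W(\mathbf A_S)$.

The map $W(\mathbf A_S)\to\mathcal P(m,n)(\mathbf A)$ is continuous by the definition of the topology. The preimage of $\Omega$ is therefore open and nonempty.

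The equation $ax+by=1$ can be solved for $a,b$ one place at a time. So $W(\mathbf A_S)=\prod_vW(B_v)$, and its topology is by definition the product topology. Each $W(B_v)$ is an open subspace of $k_v^2\setminus\{0\}$. Hence every nonempty open subset of $W(\mathbf A_S)$ contains a box. ∎

The triviality of adelic line bundles is also used, for root stacks, in [Moe, Proposition 2.8].

The next lemma replaces strong approximation. It says that we can approximate at $T$ by an element whose poles outside $T$ all have order divisible by $n$.

**Lemma 3.** *Let $n\ge1$, and let $V_v\subset k_v$ be a nonempty open set for each $v\in T$. There is $t\in k$ such that:*

1. *$t\in V_v$ for every $v\in T$;*
2. *for every $v\notin T$ with $t\notin\mathcal O_v$, there is $\lambda_v\in\mathcal O_v$ with $\lambda_v^nt\in\mathcal O_v^\times$.*

*Proof.* By (WA), choose $z\in k^\times$ lying in every $V_v$. Let $E$ be the finite set of places outside $T$ at which $z$ is not a unit.

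By (WA) again, choose $u\in k^\times$ so close to $1$ at each $v\in T$ that $zu^n\in V_v$, and so close to $0$ at each $v\in E$ that $zu^n\in\mathcal O_v$. Put $t=zu^n$.

If $v\notin T$ and $t\notin\mathcal O_v$, then $v\notin E$. So $z$ is a unit at $v$, and $|u|_v>1$. Take $\lambda_v=u^{-1}$. ∎

For example, take $k=\mathbb Q$, $T=\{\infty\}$ and $n=2$. The number $z=1/3$ is approximated by

$$
\frac13\Bigl(\frac{3N}{3N+1}\Bigr)^2=\frac{3N^2}{(3N+1)^2},
$$

whose denominator is a square. Multiplication by powers also appears in Nakahara and Streeter's construction of Campana points [NS].

**Proof of the Theorem.** If $\mathcal X(\mathbf A)$ is empty, there is nothing to prove. Otherwise, by Lemma 1, we may take $\mathcal X=\mathcal P(1,n)_k$, with model $\mathcal P(1,n)$. Let $\Omega\subset\mathcal X(\mathbf A)$ be open and nonempty. By Lemma 2, it contains the image of a box (3).

For $v\in T$, choose a point of $N_v$ whose first coordinate $\lambda_v$ is nonzero. Then

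$$
V_v=\{s\in k_v:(\lambda_v,\lambda_v^ns)\in N_v\}
$$

is open and nonempty. Apply Lemma 3 to these sets to obtain $t\in k$.

For $v\notin T$, put $\lambda_v=1$ if $t\in\mathcal O_v$, and otherwise take $\lambda_v$ from Lemma 3. In both cases the pair $(\lambda_v,\lambda_v^nt)$ has integral coordinates, one of which is a unit. So it lies in $W(\mathcal O_v)$.

All the $\lambda_v$ are nonzero and almost all equal $1$, so $\lambda=(\lambda_v)_v$ is a unit of $\mathbf A$. By construction, $(\lambda,\lambda^nt)$ lies in the box. By (2), the rational point $(1:t)$ satisfies

$$
(1:t)=(\lambda:\lambda^nt)\in\Omega .
$$

Thus the image of $\mathcal X(k)$ meets every nonempty open set. ∎

## 5. Arbitrary weights

This section is not needed for the Theorem. It shows that the method also covers every weighted projective line treated by Santens. Lemmas 2 and 3 and their proofs hold unchanged over any global field.

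**Proposition.** *Let $k$ be a global field with full adele ring $\mathbf A$. For all $m,n\ge1$, the image of $\mathcal P(m,n)(k)$ is dense in $\mathcal P(m,n)(\mathbf A)$.*

*Proof.* By Lemma 2 and (2), it suffices to find $a\in k^\times$, $t\in k$ and $\lambda\in\mathbf A^\times$ such that $(\lambda^ma,\lambda^nt)$ lies in a given box (3). After shrinking the box, we may assume that $N_v=U_v\times V_v$ for $v\in T$.

By (WA), choose $a\in k^\times$ lying in every $U_v$, and put $\lambda_v=1$ for $v\in T$. Let $T'$ be the finite set of places outside $T$ at which $a$ is not a unit. For $v\in T'$, choose $\lambda_v\in k_v^\times$ with $\lambda_v^ma\in\mathcal O_v$, and put $V_v=\lambda_v^{-n}\mathcal O_v^\times$.

Apply Lemma 3 to $T\cup T'$ to obtain $t$. At each remaining place, put $\lambda_v=1$ if $t\in\mathcal O_v$, and otherwise take $\lambda_v$ from the lemma. Then $\lambda\in\mathbf A^\times$.

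For $v\in T$, the pair $(\lambda_v^ma,\lambda_v^nt)$ lies in $N_v$. For $v\notin T$, both of its coordinates are integral and at least one is a unit. So $(\lambda^ma,\lambda^nt)$ lies in the box. ∎

The weights need not be coprime to each other or to the characteristic.
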